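\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\d{\delta}
\def\De{\Delta} \def\e{\varepsilon} \def\la{\lambda} \def\s{\sigma}
\def\f{\varphi} \def\z{\zeta}
\def\cb{{\mathcal B}} \def\ck{{\mathcal K}}
\def\D{{\mathbb D}} \def\T{{\mathbb T}} \def\R{{\mathbb R}}
\def\HH{{\mathbb H}} \def\one{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}
\newtheorem{ex}{\sc Example}

\begin{document}
\title[Weak compactness versus compactness]
{Weak compactness versus compactness for composition operators between M\"obius invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal, and Vukoti\'c proved that every weakly compact composition operator from the Bloch space into a M\"obius invariant space $M(D^p_\mu)$ is compact. We let the domain vary as well. On the whole scale $F(p,p-2,t)$, $p\ge1$, which contains the analytic Besov spaces, the $Q_t$ spaces, $BMOA$, and the Bloch space, we determine exactly the pairs of spaces for which weak compactness forces compactness. In particular, for each $0<t<1$ there is a weakly compact composition operator on $Q_t$ that is not compact. For arbitrary measures, we show that the Bloch space is the only domain $M(D^q_\nu)$ for which the implication holds for all targets.
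\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Compact composition operators}
An analytic self-map $\f$ of the unit disk $\D$ acts on analytic functions through the \emph{composition operator} $C_\f f=f\circ\f$. The compactness of these operators on the classical M\"obius invariant spaces is now well understood. For the Bloch space $\cb$ see \cite{MM}, and for $BMOA$ see \cite{LNST} and the references there. The spaces $Q_t$, $0<t<1$, resisted much longer. Hu and Zhou \cite{HZ} have recently described the bounded and the compact composition operators on them by means of a dyadic capacity. Their results were extended to operators between different $Q_K$ spaces in \cite{HLXZ}, and to weighted composition operators in \cite{CJL}.

\subsection{Weak compactness on conformally invariant spaces}
Let us call a pair $(X,Y)$ of Banach spaces of analytic functions \emph{rigid} if every weakly compact composition operator from $X$ into $Y$ is compact.

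Laitila, Nieminen, Saksman, and Tylli \cite{LNST} proved that $(BMOA,BMOA)$ is rigid. The main theorem of Contreras, D\'{\i}az-Madrigal, and Vukoti\'c \cite[Theorem~1]{CDV} shows that $(\cb,Y)$ is rigid whenever $Y$ belongs to the family of spaces $M(D^p_\mu)$ studied in \cite{AS}. Perfekt \cite{P} gave a general criterion for weak compactness on spaces of this kind. It yields rigidity when a suitable sequence of test functions for compactness is known, as happens for $(BMOA,\cb)$.

In the opposite direction, there is a weakly compact, non-compact composition operator on a non-reflexive Hardy--Orlicz space \cite{LLQR1}. As far as we know, the question has remained undecided for $Q_t$, $0<t<1$.

\subsection{Aims of the paper}
We want to know which domains can take the place of the Bloch space in the theorem of \cite{CDV}. We answer this in two settings:

1) for all pairs of spaces with standard weights, that is, for Zhao's spaces $F^p_t=F(p,p-2,t)$ with $p\ge1$;

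2) for all domains $M(D^q_\nu)$ with an arbitrary measure $\nu$, when rigidity is required for every target, as it is in \cite{CDV}.

We do not obtain a criterion for an individual pair in which both measures are arbitrary.

\subsection{Main results}
Our principal result, Theorem~\ref{thm-class}, states that $(F^q_s,F^p_t)$ is rigid if and only if one of the following holds:
$$
 s>1;\qquad s>0\ \text{and}\ t\ge1;\qquad s>0\ \text{and}\ p=1;\qquad t=0\ \text{and}\ p<q.
$$
The positive part contains a short new proof of the equivalence of weak compactness and compactness on $BMOA$. The negative part shows that this equivalence fails on every $Q_t$ with $0<t<1$.

Theorem~\ref{thm-unique} extends the equivalence proved in \cite{CDV} and supplies its converse. The pair $(\cb,Y)$ is rigid for every Banach space $Y$ of analytic functions; this is the easy half. On the other hand, there is one space $Y_*=M(D^1_{\mu})$ such that $(M(D^q_\nu),Y_*)$ is rigid only when $M(D^q_\nu)=\cb$.

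Both theorems depend on Theorem~\ref{thm-real}. For $p>1$ and $0<t<1$, and for any sequence of finite measures $\omega_n$ with compact support in $\D$, it produces a symbol $\f$ such that the $F^p_t$ seminorm of $f\circ\f$ is comparable to $\sup_n\|f'\|_{L^p(\omega_n)}$, up to a compact error.

\section{The spaces under consideration}
\subsection{Notation}
We write $dA$ for normalized area measure, $Aut(\D)$ for the group of disk automorphisms, $\s_a(z)=(a-z)/(1-\overline az)$, and $\f^\#=|\f'|/(1-|\f|^2)$. The constants implicit in $\lesssim$ and $\asymp$ may depend on the spaces involved and, in Section~\ref{sec-pos}, on the norm of $C_\f$.

The letters $I,J,Q,R$ denote half-open dyadic arcs of the circle $\T$, with length normalized by $|\T|=1$. Put
\begin{align*}
 S(I)&=\{r\z\colon \z\in I,\ 1-|I|\le r<1\},\\
 T(I)&=\{r\z\colon \z\in I,\ 1-|I|\le r<1-|I|/2\}.
\end{align*}
The sets $T(I)$ partition $\D$. Let $w_I\in T(I)$ be the midpoint of $I$ multiplied by $1-\frac34|I|$. For $t\ge0$ and a positive measure $\la$ on $\D$ we have the standard equivalence (see \cite{ASX}; it is trivial for $t=0$)
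\begin{equation}\label{carl}
 \|\la\|_t:=\sup_{a\in\D}\int_\D\frac{(1-|a|^2)^t}{|1-\overline az|^{2t}}\,d\la(z)
 \asymp\sup_I\frac{\la(S(I))}{|I|^t}.
\end{equation}

A \emph{Banach space of analytic functions} is one in which norm convergence implies uniform convergence on compact subsets of $\D$. A sequence in such a space is called \emph{null} if it is bounded in norm and tends to zero uniformly on compact sets.

\subsection{The general family}
The Bloch seminorm is $[f]_\cb=\sup_{z\in\D}(1-|z|^2)|f'(z)|$. For $1\le p<\infty$ and a positive Borel measure $\mu$ on $\D$, the space $D^p_\mu$ consists of the analytic functions with $f'\in L^p(\mu)$. The space $X=M(D^p_\mu)$ consists of those for which
$$
 [f]_X^p=\sup_{\s\in Aut(\D)}\int_\D|(f\circ\s)'|^p\,d\mu<\infty,
$$
with the norm $|f(0)|+[f]_X$. As in \cite{CDV}, we assume that the evaluations at the points of any compact subset of $\D$ are uniformly bounded on $D^p_\mu$. We also assume that $X$ contains a non-constant function. Three consequences will be used freely.
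\begin{itemize}
\item We have $[f]_\cb\lesssim[f]_X$. This follows by estimating $(f\circ\s)'(0)$.
\item By Montel's theorem and Fatou's lemma, each bounded sequence in $X$ has a subsequence converging uniformly on compact sets to an element of $X$. Hence a bounded $C_\f\colon X\to Y$ is compact if and only if it takes null sequences to sequences tending to zero in norm. It is weakly compact if it takes them to sequences tending to zero weakly.
\item The function $z$ belongs to $X$. Indeed, by invariance some $f\in X$ has $f'(0)=1$, and Fatou's lemma applies to the Riemann sums of $z=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)e^{-i\theta}\,d\theta$. It follows that $\mu$ is finite and that $X$ contains every function with bounded derivative.
\end{itemize}

\subsection{The classical scale and one further example}
For a measure of the form $d\mu=(1-|z|^2)^{p-2}K(1-|z|^2)\,dA$, a change of variable gives
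\begin{equation}\label{radial}
 [f]_X^p=\sup_{a\in\D}\int_\D|f'(z)|^p(1-|z|^2)^{p-2}K(1-|\s_a(z)|^2)\,dA(z).
\end{equation}

(\textbf{A}) The choice $K(r)=r^t$ gives the space $F^p_t=F(p,p-2,t)$ of \cite{Za}. Whenever we write $F^p_t$ we assume that
$$
 1\le p<\infty,\qquad t\ge0,\qquad p+t>1;
$$
the last condition only excludes a space of constants. Thus $[f]_X^p=\|\,|f'|^p\,d\mu\,\|_t$. The space $F^p_0$ is the reflexive Besov space $B^p$. Moreover, $F^2_t=Q_t$, $F^2_1=BMOA$, and $F^p_t=\cb$ for $t>1$. In particular, $Q_0$ is the Dirichlet space.

\smallskip
(\textbf{B}) Let $\Gamma=\{\pm2^n\colon n\ge0\}$ and $\kappa(r)=(1+\dist(\log r,\Gamma))^{-1}$ for $r>0$. Then
\begin{equation}\label{kappa}
 0<\kappa\le1,\qquad \kappa(1/r)=\kappa(r),\qquad
 \kappa(r_1)\le(1+|\log(r_1/r_2)|)\,\kappa(r_2).
\end{equation}
We denote by $Y_*$ the space given by $p=1$ and $K(r)=r^{1/2}\kappa(r)$. It contains $F^1_{1/2}$.

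\section{Pairs for which weak compactness implies compactness}\label{sec-pos}

\subsection{Operators from the Bloch space}
We begin by removing all restrictions on the target in the equivalence proved in \cite{CDV}. The argument is soft and may well be known to specialists.

Recall that if $Z^*$ is isomorphic to $l^1$, then every weakly compact operator defined on $Z$ is compact. Indeed, its adjoint is weakly compact and takes values in a space with the Schur property.

\begin{thm}\label{thm-bloch}
The pair $(\cb,Y)$ is rigid for every Banach space $Y$ of analytic functions.
\end{thm}
\begin{proof}
The dual of the little Bloch space $\cb_0$ is the Bergman space $A^1$ \cite[Chapter~5]{Zu}, which is isomorphic to $l^1$ \cite{LP}. So a weakly compact $C_\f$ maps the unit ball of $\cb_0$ into a compact set $\ck\subset Y$. If $f$ is in the unit ball of $\cb$, its dilations $f_r(z)=f(rz)$ are in the unit ball of $\cb_0$. Along some sequence $r\to1$ the functions $f_r\circ\f$ converge in $\ck$, and their limit must be $f\circ\f$. Hence $f\circ\f\in\ck$.
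\end{proof}

\subsection{A dyadic model}
In the rest of this section $X=F^q_s$ with $0\le s\le1$. For a family $c=(c_I)$ of non-negative numbers put
$$
 \|c\|^q=\sup_J\frac1{|J|^s}\sum_{I\subset J}c_I^q|I|^s,
 \qquad \widehat c=\sum_Ic_I\one_{T(I)}.
$$
Note that $c_I\le\|c\|$. We say that $c$ \emph{lives under} $Q$ if $c_I=0$ unless $I\subset Q$. We shall use the functions and the operator
$$
 m_I(w)=\frac{|I|^2}{(1-\overline{w_I}w)^2},\qquad
 (Pc)_R=\sum_IP_{RI}\,c_I,\qquad P_{RI}=\frac{|R|\,|I|^2}{|1-\overline{w_I}w_R|^3}.
$$
We have $|m_I|\gtrsim1$ on $S(I)$, $(1-|w|^2)|m_I'(w)|\gtrsim1$ on $T(I)$, and
\begin{equation}\label{major}
 (1-|w|^2)\sum_Ic_I|m_I'(w)|\lesssim\widehat{Pc}(w),\qquad w\in\D.
\end{equation}
Let $c$ have finite support and let $f_\e=\sum_I\e_Ic_Im_I$. Since $|a+b|^p+|a-b|^p\ge2|b|^p$ for $p\ge1$, the average over all choices of signs $\e_I=\pm1$ satisfies
\begin{equation}\label{signs}
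 \operatorname{Ave}_\e\,(1-|w|^2)^p|f_\e'(w)|^p\gtrsim\widehat c(w)^p,\qquad w\in\D.
\end{equation}

This use of random signs goes back to Luecking \cite{Lu}. Estimates like the next one are standard; for $q=2$ they underlie \cite{HZ}, \cite{HLXZ}, and \cite{CJL}. We include a proof that covers our whole range.

\begin{lem}\label{lem-model}
\begin{itemize}
\item[(a)] If $f\in X$ and $c_I(f)=\sup_{w\in T(I)}(1-|w|^2)|f'(w)|$, then $\|c(f)\|\lesssim[f]_X$.
\item[(b)] $\|Pc\|\lesssim\|c\|$.
\item[(c)] If $c$ has finite support and $|\e_I|\le1$, then $\|\sum_I\e_Ic_Im_I\|_X\lesssim\|c\|$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By subharmonicity, $c_I(f)^q|I|^s$ is at most a constant times the integral of $|f'|^q(1-|w|^2)^{q+s-2}$ over the $|I|/4$-neighborhood of $T(I)$. These neighborhoods have bounded overlap. For $I\subset J$ they lie in a set where $|1-\overline{w_J}w|\lesssim|J|$. Now take $a=w_J$ in \eqref{radial}.

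(b) Comparing the sum with the Forelli--Rudin integral \cite[Lemma~3.10]{Zu}, we get
\begin{equation}\label{FR}
 \sum_I\frac{|I|^\a}{|1-\overline{w_I}w|^3}\lesssim(1-|w|)^{\a-3},\qquad 1<\a<3.
\end{equation}
Let $\|c\|=1$ and fix $J$. Write $c=c'+c''$, where $c'$ is the part of $c$ that lives under $J$ or under one of its two neighbors of the same length.

If $R\subset J$ and $c_I''\ne0$, then $|1-\overline{w_I}w_R|\gtrsim|1-\overline{w_I}w_J|$. Hence $(Pc'')_R\lesssim|R|/|J|$ by \eqref{FR}. Since $q+s>1$, it follows that $\sum_{R\subset J}(Pc'')_R^q|R|^s\lesssim|J|^s$.

Next, put $\eta=\frac12\min(1,q-1)$. Then
$$
 (Pc')_R^q\lesssim\sum_IP_{RI}\,(|R|/|I|)^\eta\,(c_I')^q.
$$
This is trivial for $q=1$. For $q>1$ it follows from H\"older's inequality and \eqref{FR} with $\a=2+\eta/(q-1)$. Multiply by $|R|^s$, sum over $R$, and use \eqref{FR} with $\a=1+s+\eta$. This gives
$$
 \sum_R(Pc')_R^q|R|^s\lesssim\sum_I(c_I')^q|I|^s\le3|J|^s.
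$$

(c) The seminorm is estimated by \eqref{major}, part (b), and \eqref{carl}. The value at the origin has modulus at most $\|c\|\sum_I|I|^2$.
\end{proof}

Now let $Y=F^p_t$ and $d\mu=(1-|z|^2)^{p+t-2}dA$, and fix a symbol $\f$. For $\psi=\f\circ\s$ with $\s\in Aut(\D)$, define
$$
 d\la_{c,\psi}=(\widehat c\circ\psi)^p\,(\psi^\#)^p\,d\mu,\qquad
 \Theta(c)=\sup_{\s\in Aut(\D)}\la_{c,\f\circ\s}(\D).
$$
For $\la=\la_{c,\psi}$, a change of variable shows that the integral in \eqref{carl} equals $\la_{c,\psi\circ\s_a}(\D)$. Therefore
\begin{equation}\label{theta-carl}
 \|\la_{c,\psi}\|_t\le\Theta(c).
\end{equation}
For $\d=2^{-n}$ we introduce a global quantity and a local one:
\begin{align*}
 \Lambda(\d)&=\sup\{\Theta(c)\colon\|c\|\le1,\ c_I=0\text{ whenever }|I|>\d\},\\
 \Lambda_0(\d)&=\sup\{\Theta(c)\colon\|c\|\le1,\ c\text{ lives under some }Q\text{ with }|Q|\le\d\}.
\end{align*}
By monotone convergence, families with finite support suffice in both suprema.

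Part (c) below uses the idea, due to Le\u{\i}bov and exploited in \cite{LNST} and \cite{P}, that functions concentrated at widely separated scales span a copy of $c_0$.

\begin{lem}\label{lem-theta}
Suppose that $C_\f\colon X\to Y$ is bounded.
\begin{itemize}
\item[(a)] $\Theta(c)\lesssim\|c\|^p$ for every $c$.
\item[(b)] If $\Lambda(\d)\to0$ as $\d\to0$, then $C_\f$ is compact.
\item[(c)] If $s>0$ and $C_\f$ is weakly compact, then $\Lambda_0(\d)\to0$ as $\d\to0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $c$ with finite support, \eqref{signs} gives
\begin{equation}\label{theta-test}
 \Theta(c)\lesssim\max_\e\,[f_\e\circ\f]_Y^p.
\end{equation}
Apply Lemma~\ref{lem-model}(c) and then monotone convergence.

(b) Let $(f_n)$ be null in $X$. We have $[f_n\circ\f]_Y^p\le\Theta(c(f_n))$. The finitely many entries of $c(f_n)$ with $|I|>\d$ tend to zero. By (a) and Lemma~\ref{lem-model}(a), it follows that $\limsup_n[f_n\circ\f]_Y^p\lesssim\Lambda(\d)$.

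(c) Suppose not. Then there are finitely supported $c^n$ living under arcs $Q_n$, with $|Q_n|\to0$, $\|c^n\|\le1$, and $\inf_n\Theta(c^n)>0$. We may assume that $Q_{n+1}$ is shorter than every arc in the support of $c^n$.

Fix $J$ and consider $\sum_n\sum_{I\subset J}(c_I^n)^q|I|^s$. The indices with $|Q_n|\le|J|$ contribute at most the sum of the corresponding $|Q_n|^s$, which is $\lesssim|J|^s$ because $s>0$. Among the other indices only the last can contribute. Thus $\|\sum_nc^n\|\lesssim1$.

By \eqref{theta-test} we can choose signs so that the functions $f_n=\sum_I\e_Ic_I^nm_I$ satisfy $\inf_n\|C_\f f_n\|_Y>0$. By Lemma~\ref{lem-model}(c), there is a bounded operator $U\colon c_0\to X$ taking the $n$-th unit vector to $f_n$. The operator $C_\f U$ is weakly compact on $c_0$, hence compact. So $\|C_\f f_n\|_Y\to0$, a contradiction.
\end{proof}

\subsection{Domains other than the Bloch space}

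\begin{prop}\label{prop-pos}
Let $0\le s\le1$. The pair $(F^q_s,F^p_t)$ is rigid in each of the following cases:
\begin{itemize}
\item[(1)] $s>0$ and $t\ge1$;
\item[(2)] $s>0$ and $p=1$;
\item[(3)] $t=0$ and $p<q$.
\end{itemize}
\end{prop}
\begin{proof}
Let $C_\f$ be weakly compact. In the first two cases it suffices, by Lemma~\ref{lem-theta}, to prove that $\Lambda(\d)\lesssim\Lambda_0(\d)$. Fix $\psi=\f\circ\s$ and a finitely supported $c$ with $\|c\|\le1$ and $c_I=0$ for $|I|>\d$. We have to show that
\begin{equation}\label{goal}
 \la_{c,\psi}(\D)\lesssim\Lambda_0(\d).
\end{equation}

\underline{\it Case 1\/}. For $|Q|=\d$ let $c^Q$ be the part of $c$ under $Q$. The measure $\la_{c^Q,\psi}$ is carried by $\psi^{-1}(S(Q))$, where $|m_Q\circ\psi|\gtrsim1$. Since $t\ge1$, \eqref{carl} and \eqref{theta-carl} show that it is a Carleson measure with $\|\la_{c^Q,\psi}\|_1\lesssim\Lambda_0(\d)$. Carleson's embedding theorem yields
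$$
 \la_{c,\psi}(\D)\lesssim\sum_{|Q|=\d}\int_\D|m_Q\circ\psi|^2\,d\la_{c^Q,\psi}
 \lesssim\Lambda_0(\d)\sum_{|Q|=\d}\|m_Q\circ\psi\|_{H^2}^2.
$$
The last sum is bounded independently of $\d$ and $\psi$, because $\sum_{|Q|=\d}|m_Q|^2\lesssim1$ on $\overline\D$. This proves \eqref{goal}.

\smallskip
\underline{\it Case 2\/}. We may assume that $0<t<1$. Carleson's theorem will be replaced by the inequality
\begin{equation}\label{embed}
 \int_\D|g|\,d\la\lesssim\|\la\|_t\Big(|g(0)|+\int_\D|g'|\,d\mu\Big),\qquad g\in H^\infty.
\end{equation}
To prove it, integrate the formula $g'(z)=2\int_\D g'(\z)(1-|\z|^2)(1-\overline\z z)^{-3}dA(\z)$ to get
$$
 |g(z)-g(0)|\le3\int_\D\frac{|g'(\z)|(1-|\z|^2)}{|1-\overline\z z|^2}\,dA(\z).
$$
Then use Fubini's theorem together with
$$
 \int_\D\frac{d\la(z)}{|1-\overline\z z|^2}\le(1-|\z|)^{2t-2}\int_\D\frac{d\la(z)}{|1-\overline\z z|^{2t}}
 \le(1-|\z|)^{t-2}\|\la\|_t.
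$$

Write $\psi(0)=r_0\z_0$ with $r_0\ge0$ and $\z_0\in\T$. Consider the arc of length $\d$ containing $\z_0$ and its two neighbors. The part of $c$ under these arcs contributes at most $3\Lambda_0(\d)$ to \eqref{goal}, so we may assume that it vanishes.

We now decompose $c$ greedily. Among the arcs with $|Q|\le\d$, let $Q_1$ maximize $|Q|^{-s}\sum_{I\subset Q}c_I^q|I|^s$. Call the maximum $\g_1^q$ and let $c^1$ be the part of $c$ under $Q_1$. Then $\|c^1\|=\g_1$: arcs of length at most $\d$ are covered by maximality, and longer arcs give $c^1$ a smaller quotient than $Q_1$ does. Repeat the procedure with $c-c^1$. After finitely many steps we have $c=\sum_kc^k$, where the supports are disjoint, the arcs $Q_k$ are distinct, $c^k$ lives under $Q_k$, and
$$
 \|c^k\|=\g_k>0,\qquad \g_k^q|Q_k|^s=\sum_I(c_I^k)^q|I|^s.
$$
Let $\g$ be the family equal to $\g_k$ at $Q_k$ and to zero elsewhere. The last identity shows that $\|\g\|\le\|c\|\le1$.

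Since $p=1$, we have $\Theta(c^k)\le\g_k\Lambda_0(\d)$. Using \eqref{embed}, \eqref{theta-carl}, and \eqref{major}, we obtain
\begin{align*}
 \la_{c,\psi}(\D)&\lesssim\sum_k\int_\D|m_{Q_k}\circ\psi|\,d\la_{c^k,\psi}\\
 &\lesssim\Lambda_0(\d)\sum_k\g_k\Big(|m_{Q_k}(\psi(0))|+\int_\D|(m_{Q_k}\circ\psi)'|\,d\mu\Big)\\
 &\lesssim\Lambda_0(\d)\Big(\sum_k|m_{Q_k}(\psi(0))|+\Theta(P\g)\Big).
\end{align*}
Here $\Theta(P\g)\lesssim\|P\g\|\lesssim1$ by Lemmas~\ref{lem-theta}(a) and \ref{lem-model}(b). Each $Q_k$ is at normalized arc distance at least $\d$ from $\z_0$. Hence the arcs $Q_k$ of a given length $h\le\d$ contribute $\lesssim\sum_{j\ge\d/h}j^{-2}\lesssim h/\d$ to the remaining sum. Adding over the dyadic lengths $h$ gives \eqref{goal}.

\smallskip
\underline{\it Case 3\/}. When $t=0$, the mass $\la_{c,\f\circ\s}(\D)$ does not depend on $\s$. So $\Theta$ is additive on families with disjoint supports. If $\Lambda(\d)\not\to0$, there are $\eta>0$ and families $c^k$ with disjoint finite supports such that $\|c^k\|\le1$ and $\Theta(c^k)\ge\eta$. Then
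$$
 n\eta\le\Theta(c^1+\dots+c^n)\lesssim\|c^1+\dots+c^n\|^p\le n^{p/q}
$$
for all $n$, which is impossible. Lemma~\ref{lem-theta}(b) finishes the proof.
\end{proof}

\section{Symbols with a prescribed seminorm}\label{sec-real}

Throughout this section $Y$ is one of the following spaces:
\begin{equation}\label{targets}
 Y=F^p_t\ \text{ with }p>1,\ 0\le t<1;\qquad\qquad Y=Y_*\ \ (p=1,\ t=1/2).
\end{equation}
In the first case we let $\kappa\equiv1$. Then $K(r)=r^t\kappa(r)$ and \eqref{kappa} hold in both cases.

The construction uses a boundary set of dimension $t$. Such a set is thin enough to admit an approximate peak function of small seminorm, and this lets the symbol reach any given point $w$ at almost no cost. It is also thick enough to carry an oscillation of definite seminorm, and the oscillation detects $|f'(w)|$. Peak functions on sets of zero capacity have been used before to build symbols on the Dirichlet space; see \cite{LLQR2}.

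\subsection{Preliminaries}
We work in the upper half-plane $\HH$, with $z=x+iy$. For $b\in\HH$ put
$$
 \rho(z,b)=\frac{4y\im b}{|z-\overline b|^2},\qquad
 d\mu_b=y^{p-2}K(\rho(z,b))\,dx\,dy,
$$
and let $\|h\|_*=\sup_{b\in\HH}\|h\|_{L^p(\mu_b)}$. This norm is invariant under real translations. If $\chi\colon\D\to\HH$ is the Cayley map, then \eqref{radial} shows that $[F\circ\chi]_Y$ is a constant multiple of $\|F'\|_*$.

We need a compact set $E$ with $0\in E\subset[0,2]$, a probability measure $\la_E$ on $E$, and numbers $\tau_1,\tau_2,\ldots\in[0,1]$. We require that the sets $E+\tau_j$ be pairwise disjoint and that
\begin{equation}\label{regular}
 \la_E([\xi-r,\xi+r])\asymp r^t,\qquad \xi\in E,\ 0<r\le1.
\end{equation}
For $t=0$ take $E=\{0\}$ and $\tau_j=1/j$. For $0<t<1$ choose an integer $m$ so large that $\vartheta=m^{-1/t}\le1/(4m)$, and put
$$
 E=\Big\{\sum_{k\ge0}\frac{i_k}{m}\,\vartheta^k\colon i_k\in\{0,\dots,m-1\}\Big\},\qquad
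 \tau_j=\frac{\vartheta^j}{2m}.
$$
Two sums $\sum_kn_k\vartheta^k/(2m)$ with digits $0\le n_k<2m$ are at distance at least $\vartheta^k/(6m)$ if their digits first differ at place $k$. The points of $E+\tau_j$ are the sums whose only odd digit is $n_j$, so these translates are disjoint. The same separation gives \eqref{regular} when $\la_E$ makes the digits $i_k$ independent and uniformly distributed.

Let $d_E(z)=\dist(z,E)$ and $E_\d=\{x\in\R\colon d_E(x)\le\d\}$. By counting $\d$-separated points of $E$ with the help of \eqref{regular}, we find that
\begin{equation}\label{nbhd}
 |E_\d\cap[x-r,x+r]|\lesssim\d^{1-t}r^t\qquad(x\in\R,\ r,\d>0),
\end{equation}
and that $|E_\d|\asymp\d^{1-t}$ for $\d\le1$. Sets such as $\{d_E\le\d\}$ are understood as subsets of $\HH$.

\begin{lem}\label{lem-geom}
Let $b\in\HH$ and $\b=\im b$. Then
\begin{itemize}
\item[(a)] $\mu_b(\{d_E\le\d\})\lesssim\kappa(\d/\b)\,\d^p$ for all $\d>0$;
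\item[(b)] $\mu_b(\{d_E\le\d\})\lesssim(1+|b|)^{-t}\,\d^p$ for $0<\d\le1$.
\end{itemize}
\end{lem}
\begin{proof}
The set in question lies in $E_\d\times(0,\d]$. This settles the case $t=0$, so let $t>0$.

Fix $y$ and put $l=y+\b$. Where $l+|x-\re b|\asymp2^jl$, $j\ge0$, we have $\rho\asymp4^{-j}y\b/l^2$. Since $y\b/l^2\asymp\min(y/\b,\b/y)$, \eqref{kappa} gives $\kappa(\rho)\lesssim(1+j)\kappa(y/\b)$ there. By \eqref{nbhd},
$$
 \int_{E_\d}K(\rho)\,dx\lesssim\kappa(y/\b)\sum_{j\ge0}(1+j)\Big(\frac{y\b}{4^jl^2}\Big)^t\d^{1-t}(2^jl)^t
 \lesssim\kappa(y/\b)\,\d^{1-t}y^t.
$$
Multiply by $y^{p-2}$ and integrate over $0<y\le\d$, using $\kappa(y/\b)\le(1+\log(\d/y))\kappa(\d/\b)$ and $p+t>1$. This proves (a), and also (b) for $|b|\le6$.

If $|b|>6$ and $d_E(z)\le1$, then $|z|\le3$ and so $K(\rho)\lesssim(y/|b|)^t$. Now (b) follows from $|E_\d|\lesssim\d^{1-t}$.
\end{proof}

\subsection{Two building blocks}

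\begin{lem}\label{lem-blocks}
There is a constant $C_0\ge1$ with the following property. For each $0<\e<1$ there are a Borel set $G\subset\{d_E\le\e\}$ and analytic functions $u,v$ on $\HH$ such that $u,v,u',v'$ tend to zero at infinity and:
\begin{itemize}
\item[(a)] $|u|\le1$ on $\HH$, $|1-u|\le\e$ on $G$, $|u|\le\e$ on $\{d_E>\e\}$, and $\|u'\|_*\le\e$;
\item[(b)] $|v|\le C_0$ on $\HH$, $|v|\le\e$ off $G$, and $\|v'\one_{\HH\setminus G}\|_*\le\e$;
\item[(c)] the integral $\int_G|v'|^p\,d\mu_b$ is at most $C_0(1+|b|)^{-t}$ for all $b\in\HH$, and at least $1/C_0$ for $b=i-\tau$, $0\le\tau\le1$.
\end{itemize}
\end{lem}
\begin{proof}
\underline{\it Step 1\/}: potentials. For $0<\d\le1$ define
$$
 g_\d(z)=\d^{1-t}\int_E\frac{i\,d\la_E(\xi)}{z-\xi+i\d},\qquad
 H_\d=\min\Big(\frac{d_E}\d,\frac\d{d_E}\Big)^{1-t}.
$$
We have $3|z-\xi+i\d|\ge\d+d_E(z)+|x-\xi|$. Since $t<1$, the upper bound in \eqref{regular} gives
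\begin{equation}\label{g-upper}
 |g_\d|\lesssim\Big(\frac\d{\d+d_E}\Big)^{1-t},\qquad
 |g_\d'|\lesssim\frac{\d^{1-t}}{(\d+d_E)^{2-t}}\le\frac{H_\d}{d_E}.
\end{equation}
The real part of the integrand is $(y+\d)/|z-\xi+i\d|^2$. When $d_E(z)\le\d$, it is at least $1/(9\d)$ on an interval of radius $\d$ centered at a point of $E$. So there is a constant $\g_0>0$ such that
\begin{equation}\label{g-lower}
 \re g_\d>0\ \text{ on }\HH,\qquad \re g_\d\ge\g_0\ \text{ on }\{d_E\le\d\}.
\end{equation}

For $j\in\mathbb Z$, the integral of $H_\d d_E^{-p}$ with respect to $\mu_b$ over $\{2^{j-1}\d<d_E\le2^j\d\}$ is at most a constant times
$$
 2^{-|j|(1-t)}(2^j\d)^{-p}\mu_b(\{d_E\le2^j\d\}).
$$
Summing over $j$ and using Lemma~\ref{lem-geom} and \eqref{kappa}, we obtain
\begin{equation}\label{H}
 \int_\Omega\frac{H_\d}{d_E^p}\,d\mu_b\lesssim
 \begin{cases}
 \kappa(\d/\im b),&\Omega=\HH,\\
 (\d/h)^{1-t},&\Omega=\{d_E>h\},\ h\ge\d,\\
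 (1+|b|)^{-t},&\Omega=\{d_E\le1/2\}.
 \end{cases}
\end{equation}

\underline{\it Step 2\/}: the peak function. Let $V=\frac1L\sum_{k=L+1}^{2L}g_{2^{-k}}$. The sum $\sum_kH_{2^{-k}}$ is uniformly bounded, so its $p$-th power is at most a constant times the sum itself. By \eqref{g-upper} and \eqref{H},
$$
 \|V'\|_*^p\lesssim L^{-p}\sup_{\b>0}\sum_{k=L+1}^{2L}\kappa(2^{-k}/\b).
$$
We claim that this tends to zero as $L\to\infty$. For $p>1$ it is at most $L^{1-p}$. For $Y_*$, note that an interval of length $O(L)$ contains $O(\log L)$ points of $\Gamma$. Hence only $O(\sqrt L\log L)$ of the numbers $\log(2^{-k}/\b)$ lie within $\sqrt L$ of $\Gamma$, and each of the others contributes at most $L^{-1/2}$. The sum is therefore $O(\sqrt L\log L)$, uniformly in $\b$, and the claim follows.

Put $u=V/(V+\g_0\e)$ and $G=\{d_E\le4^{-L}\}$. By \eqref{g-lower}, we have $|u|\le1$ on $\HH$ and $|1-u|\le\e$ on $G$. Moreover, $|u|\le|V|/(\g_0\e)$ and $|u'|\le|V'|/(\g_0\e)$. On $\{d_E>\e\}$ we have $|V|\lesssim(2^{-L}/\e)^{1-t}$. So we can fix $L$ so large that (a) holds and $4^{-L}\le\e$.

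\smallskip
\underline{\it Step 3\/}: the oscillation. Put $v=g_\d$ with $\d=\exp(-2^n)$, so that $\kappa(\d)=1$. By \eqref{g-upper}, $|v'|^p\lesssim H_\d d_E^{-p}$. If $n$ is large, \eqref{g-upper} and \eqref{H} give (b) and the upper bound in (c), with a constant independent of $\e$.

By \eqref{g-upper} there is a constant $C_1\ge1$ such that $|v|\le\g_0/2$ wherever $d_E\ge C_1\d$. For $x\in E_{\d/2}$, \eqref{g-lower} then gives $|v(x+i\d/2)-v(x+iC_1\d)|\ge\g_0/2$. By H\"older's inequality,
$$
 \int_{\d/2}^{C_1\d}|v'(x+iy)|^p\,dy\gtrsim\d^{1-p}.
$$
For large $n$ the set $E_{\d/2}\times[\d/2,C_1\d]$ lies in $G$. On it we have $\rho(z,i-\tau)\asymp\d$, so the density of $\mu_{i-\tau}$ is comparable to $\d^{p+t-2}$. Hence
$$
 \int_G|v'|^p\,d\mu_{i-\tau}\gtrsim\d^{p+t-2}\,\d^{1-p}\,|E_{\d/2}|\gtrsim1.
$$
The decay at infinity of all four functions follows from \eqref{g-upper}.
\end{proof}

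\subsection{The construction}
Let $\omega_1,\omega_2,\dots$ be finite positive measures, each with compact support in $\D$. Put
$$
 a_n(f)=\|f'\|_{L^p(\omega_n)},\qquad
 N(f)=\begin{cases}\sup_na_n(f),&t>0,\\ \big(\sum_na_n(f)^p\big)^{1/p},&t=0.\end{cases}
$$

\begin{thm}\label{thm-real}
Let $Y$ be as in \eqref{targets}. There are an analytic self-map $\f$ of $\D$ and a seminorm $e$ on $\cb$ such that
$$
 [f\circ\f]_Y+e(f)\asymp N(f)+e(f),\qquad f\in\cb,
$$
infinite values being allowed. Moreover, $e(f)\le[f]_\cb$, and $e(f_k)\to0$ for every null sequence $(f_k)$ in $\cb$.
\end{thm}
\begin{proof}
Choose $r_n\in[1/2,1)$ so that $\omega_n$ is carried by $\{|w|\le r_n\}$. Put $\De_n=(1-r_n)/4$, $W_n=\omega_n(\D)^{1/p}$, and
$$
 M_n(f)=\max_{|w|\le1-\De_n}|f'(w)|,\qquad e(f)=\sum_{n\ge1}2^{-n}\De_nM_n(f).
$$
Since $\De_nM_n(f)\le[f]_\cb$, the seminorm $e$ has the two stated properties. By Cauchy's estimate,
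\begin{equation}\label{cauchy}
 |f'(w)-f'(w')|\le\frac{M_n(f)}{\De_n}\,|w-w'|,\qquad |w|,|w'|\le1-2\De_n.
\end{equation}
Fix $\theta_n>0$ with $\theta_{n+1}\le\theta_n/2$ and $(1+W_n)\theta_n\le2^{-n}\De_n^2$.

\smallskip
\underline{\it Step 1\/}: small point masses. Partition $\{|w|\le r_n\}$ into finitely many Borel sets of diameter at most $\theta_n$. Move the $\omega_n$-mass of each set to one of its points, and divide this mass into many equal parts. We obtain points $w_{nj}$, repetitions allowed, and masses $\eta_{nj}^p$, $1\le j\le l_n$, with
$$
 |w_{nj}|\le r_n,\qquad C_0\eta_{nj}\le\theta_n,\qquad \sum_j\eta_{nj}^p=W_n^p.
$$
Let $\tilde a_n(f)^p=\sum_j\eta_{nj}^p|f'(w_{nj})|^p$. By \eqref{cauchy},
\begin{equation}\label{discr}
 \sum_n|a_n(f)-\tilde a_n(f)|\le\sum_n\frac{W_n\theta_nM_n(f)}{\De_n}\le e(f).
\end{equation}

\underline{\it Step 2\/}: one measure at a time. Choose $\e_n>0$ so small that $2l_n\e_n\le\theta_n$ and the sets $\{d_E\le\e_n\}+\tau_j$, $j\le l_n$, are disjoint. These sets lie in $B=\{z\in\HH\colon|z|\le4\}$. Take $u_n,v_n,G_n$ from Lemma~\ref{lem-blocks} with $\e=\e_n$, and define
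$$
 \Psi_n(z)=\sum_{j=1}^{l_n}\big(w_{nj}\,u_n(z-\tau_j)+\eta_{nj}\,v_n(z-\tau_j)\big).
$$
The $j$-th term has modulus at most $r_n+\theta_n$ everywhere, and at most $2\e_n$ off $\{d_E\le\e_n\}+\tau_j$. Hence
\begin{equation}\label{Psi}
 \begin{gathered}
 |\Psi_n|\le r_n+2\theta_n\ \text{ on }\HH,\qquad |\Psi_n|\le\theta_n\ \text{ off }B,\\
 |\Psi_n-w_{nj}|\le2\theta_n\ \text{ on }G_n+\tau_j.
 \end{gathered}
\end{equation}
Parts (a) and (b) of the lemma also give
\begin{equation}\label{Psi-der}
 \Psi_n'(z)=\sum_j\eta_{nj}\,(v_n'\one_{G_n})(z-\tau_j)+Z_n(z),\qquad \|Z_n\|_*\le2l_n\e_n\le\theta_n.
\end{equation}

\underline{\it Step 3\/}: the symbol. Lemma~\ref{lem-geom}(a) shows that $\|\one_B\|_*<\infty$, and each $\Psi_k$ and $\Psi_k'$ tends to zero at infinity. Starting with $x_1=10$, we can therefore choose real numbers $x_n\ge2x_{n-1}$ so large that, with $B_n=B+x_n$,
$$
 \sum_{k<n}|\Psi_k(z-x_k)|\le\theta_n\ \text{ on }B_n,\qquad
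 \sum_{k<n}\|\Psi_k'(\cdot-x_k)\one_{B_n}\|_*\le\theta_n.
$$
The sets $B_n$ are disjoint. By \eqref{Psi}, the series
$$
 \Phi(z)=\sum_n\Psi_n(z-x_n)
$$
converges uniformly on compact sets, and $|\Phi|\le2\theta_1\le r_1$ off $\bigcup_nB_n$. On $B_n$ the terms other than the $n$-th add up to at most $2\theta_n$. Writing $G_{nj}=G_n+\tau_j+x_n$, we get
\begin{equation}\label{Phi}
 |\Phi|\le r_n+4\theta_n\le1-2\De_n\ \text{ on }B_n,\qquad
 |\Phi-w_{nj}|\le4\theta_n\ \text{ on }G_{nj}.
\end{equation}
In particular, $\f=\Phi\circ\chi$ is a self-map of $\D$.

\smallskip
\underline{\it Step 4\/}: the seminorm. Let $h_{nj}(z)=(v_n'\one_{G_n})(z-\tau_j-x_n)$. These functions vanish off the disjoint sets $G_{nj}$. By \eqref{Psi-der},
$$
 \Phi'=\sum_{n,j}\eta_{nj}h_{nj}+Z,\qquad Z(z)=\sum_nZ_n(z-x_n),
$$
and $\|Z\|_*\le2\theta_1$. On $B_n$ we have $Z_k(z-x_k)=\Psi_k'(z-x_k)$ for $k<n$. Hence $\|Z\one_{B_n}\|_*\le\theta_n+\sum_{k\ge n}\theta_k\le3\theta_n$, and
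$$
 \|(f'\circ\Phi)Z\|_*\le2\theta_1M_1(f)+3\sum_n\theta_nM_n(f)\lesssim e(f).
$$
Lemma~\ref{lem-blocks}(c) gives $\|\sum_j\eta_{nj}h_{nj}\|_*\lesssim W_n$. By \eqref{cauchy} and \eqref{Phi}, replacing $f'\circ\Phi$ by $f'(w_{nj})$ on each $G_{nj}$ in the remaining term causes an error $\lesssim\sum_nW_n\theta_nM_n(f)/\De_n\le e(f)$. Thus
\begin{equation}\label{main-term}
 \|(f\circ\Phi)'-\Pi_f\|_*\lesssim e(f),\qquad\text{where }\ \Pi_f=\sum_{n,j}f'(w_{nj})\,\eta_{nj}h_{nj}.
\end{equation}
Since the $G_{nj}$ are disjoint,
$$
 \int_\HH|\Pi_f|^p\,d\mu_b=\sum_{n,j}\eta_{nj}^p|f'(w_{nj})|^p\int_{G_n}|v_n'|^p\,d\mu_{b-x_n-\tau_j}.
$$

If $t=0$, the measure $\mu_b$ does not depend on $b$. By Lemma~\ref{lem-blocks}(c), the sum is then comparable to $\sum_n\tilde a_n(f)^p$.

If $t>0$, the same lemma shows that the sum is $\gtrsim\tilde a_n(f)^p$ for $b=x_n+i$. For every $b$ it is
$$
 \lesssim\sum_n(1+|b-x_n|)^{-t}\,\tilde a_n(f)^p\lesssim\sup_n\tilde a_n(f)^p,
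$$
because $x_n\ge2^n$ and $|b-x_n|\ge x_n/4$ for all $n$ with at most one exception.

In both cases, \eqref{discr} and \eqref{main-term} complete the proof.
\end{proof}

To produce a counterexample it is now enough to find suitable measures.

\begin{cor}\label{cor-crit}
Let $X=M(D^q_\nu)$ and let $Y$ be as in \eqref{targets}. Suppose that the measures $\omega_n$ satisfy:
\begin{itemize}
\item[(a)] $N(f)\lesssim\|f\|_X$ for $f\in X$;
\item[(b)] $a_n(f)\to0$ for each $f\in X$;
\item[(c)] $\inf_na_n(f_n)>0$ for some null sequence $(f_n)$ in $X$.
\end{itemize}
Then the symbol of Theorem~\ref{thm-real} induces an operator $C_\f\colon X\to Y$ that is weakly compact but not compact.
\end{cor}
\begin{proof}
The operator is bounded by (a). It is not compact, by (c) and the fact that $e(f_n)\to0$. If $t=0$, then $Y$ is reflexive and we are done.

Let $t>0$ and let $(g_k)$ be null in $X$. The numbers $a_n(g_k)$ are bounded, and they tend to zero in each index when the other is fixed. So we can choose $k_1<k_2<\cdots$ and $0=n_0<n_1<\cdots$ such that $a_n(g_{k_i})\le2^{-i}$ unless $n_{i-1}<n\le n_i$. The means $h_l=(g_{k_1}+\dots+g_{k_l})/l$ form a null sequence with $N(h_l)=O(1/l)$. Hence $\|C_\f h_l\|_Y\to0$.

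The same argument applies to each subsequence of $(g_k)$. So no functional $y^*\in Y^*$ can satisfy $\re y^*(C_\f g_k)\ge1$ for infinitely many $k$. This means that $C_\f g_k\to0$ weakly.
\end{proof}

\section{Characterizations of rigid pairs}

\subsection{The classical scale}

\begin{thm}\label{thm-class}
Let $1\le p,q<\infty$ and $s,t\ge0$, with $q+s>1$ and $p+t>1$. The following statements are equivalent:
\begin{itemize}
\item[(a)] Every weakly compact composition operator from $F^q_s$ into $F^p_t$ is compact.
\item[(b)] At least one of these conditions holds:
\begin{itemize}
\item[(i)] $s>1$;
\item[(ii)] $s>0$ and $t\ge1$;
\item[(iii)] $s>0$ and $p=1$;
\item[(iv)] $t=0$ and $p<q$.
\end{itemize}
\end{itemize}
\end{thm}
\begin{proof}
\fbox{(b)\,$\Rightarrow$\,(a)} follows from Theorem~\ref{thm-bloch} and Proposition~\ref{prop-pos}.

\medskip
\fbox{(a)\,$\Rightarrow$\,(b).} Write $X=F^q_s$ and $Y=F^p_t$. If (b) fails, we are in one of the two cases below. In each we find a weakly compact $C_\f$ that is not compact.

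\smallskip
\underline{\it Case 1\/}: $s=0$ and $t>0$. Let $g(z)=\log\frac{1+z}{1-z}$ and let $\f=\tanh(g/4)$, a lens map. A computation gives
$$
 \f^\#=\frac{|g'|}{4\cos(\frac12\im g)}\le|g'|.
$$
By \eqref{carl} we have $g\in Y$, since $\int_0^h\!\int_0^hy^{p+t-2}(x+y)^{-p}\,dx\,dy\lesssim h^t$ when $t>0$ and $p+t>1$. Hence $[f\circ\f]_Y\le[g]_Y[f]_\cb$. So $C_\f\colon X\to Y$ is bounded, and it is weakly compact because $X=B^q$ is reflexive.

If $x_n\nearrow1$, the functions $f_n=\s_{\f(x_n)}-\f(x_n)$ form a null sequence in $X$. However,
$$
 [f_n\circ\f]_Y\gtrsim[f_n\circ\f]_\cb\ge(1-x_n^2)\,\f^\#(x_n)=1/2.
$$
Thus $C_\f$ is not compact.

\smallskip
\underline{\it Case 2\/}: $0\le s\le1$, $p>1$, and either $0<t<1$, or $t=0$ and $p\ge q$. Let $\ck_n$ consist of $k_n=2^{\lfloor ns\rfloor}$ equally spaced dyadic arcs of length $2^{-n}$. Let $\omega_n$ have mass $(1-|w_I|^2)^p/k_n$ at each point $w_I$, $I\in\ck_n$. We check the hypotheses of Corollary~\ref{cor-crit}.

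For $f\in X$ put $A_n=k_n^{-1}\sum_{I\in\ck_n}c_I(f)^q$. Since $k_n^{-1}\le2|I|^s$ for $I\in\ck_n$, Lemma~\ref{lem-model}(a) gives $\sum_nA_n\lesssim[f]_X^q$. If $p\ge q$, then $a_n(f)^p\le[f]_\cb^{p-q}A_n$. If $p<q$, which occurs only for $t>0$, then $a_n(f)^q\le A_n$ by H\"older's inequality. Hypotheses (a) and (b) follow.

An arc $J$ with $|J|\ge2^{-n}$ contains at most $\max(1,k_n|J|)$ arcs of $\ck_n$. Therefore
$$
 \sum_{I\in\ck_n,\ I\subset J}|I|^s\le\max(2^{-ns},|J|)\le|J|^s.
$$
By Lemma~\ref{lem-model}(c), the functions $f_n=\sum_{I\in\ck_n}\e_Im_I$ are bounded in $X$ for any choice of signs. They form a null sequence, since $|f_n(w)|\le2^{-n}(1-|w|)^{-2}$. By \eqref{signs}, the signs can be chosen so that $a_n(f_n)\gtrsim1$. This is hypothesis (c).
\end{proof}

\begin{cor}
\begin{itemize}
\item[(a)] For $s,t\ge0$, the pair $(Q_s,Q_t)$ is rigid if and only if $s>1$, or $s>0$ and $t\ge1$.
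\item[(b)] All weakly compact composition operators from $F^p_t$ into itself are compact if and only if $t\ge1$ or $p=1$. In particular, for each $0<t<1$ there is a weakly compact composition operator on $Q_t$ that is not compact.
\end{itemize}
\end{cor}

On $BMOA$, the operator $C_\f$ is compact if and only if $[\s_a\circ\f]_{BMOA}\to0$ as $|a|\to1$; see \cite{LNST}. Our symbols show that this test does not extend to $Q_t$.

\begin{ex}
Let $0<t<1$ and let $\f$ be the symbol of Case~2 for $X=Y=Q_t$. By subharmonicity, $N(f)^2\lesssim\int_\D|f'|^2(1-|w|^2)^t\,dA$. For $f=\s_a$ this integral equals $\int_\D(1-|\s_a|^2)^t\,dA$, which tends to zero as $|a|\to1$. So does $e(\s_a)=e(\s_a-a)$. Hence $[\s_a\circ\f]_{Q_t}\to0$, although $C_\f$ is bounded and not compact on $Q_t$.
\end{ex}

\subsection{Domains given by arbitrary measures}
In our last theorem the measure $\nu$ need not be radial or absolutely continuous.

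\begin{thm}\label{thm-unique}
Let $1\le q<\infty$ and $X=M(D^q_\nu)$. The following statements are equivalent:
\begin{itemize}
\item[(a)] $X=\cb$.
\item[(b)] The pair $(X,Y)$ is rigid for every Banach space $Y$ of analytic functions.
\item[(c)] The pair $(X,Y_*)$ is rigid.
\end{itemize}
If $q>1$, the space $Y_*$ in {\rm(c)} may be replaced by $B^q$, or by any one space $F^p_t$ with $1<p\le q$ and $0<t<1$.
\end{thm}
\begin{proof}
\fbox{(a)\,$\Rightarrow$\,(b).} The two norms are equivalent by the open mapping theorem, so Theorem~\ref{thm-bloch} applies.

\medskip
\fbox{(b)\,$\Rightarrow$\,(c)} is immediate, for each of the targets listed.

\medskip
\fbox{(c)\,$\Rightarrow$\,(a).} Suppose that $X\ne\cb$, and let $Y$ be any of the targets listed. It is of the form \eqref{targets} with $p\le q$, and $p=q$ if $t=0$.

\smallskip
\underline{\it Step 1\/}: we show that for each $r<1$ there is $h\in X$ with
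\begin{equation}\label{tail}
 h(0)=0,\qquad[h]_X=1,\qquad\int_{\{|w|>r\}}|h'|^q\,d\nu>\frac12.
\end{equation}
Otherwise there is $r<1$ such that $\int_{\{|w|>r\}}|f'|^q\,d\nu\le\frac12[f]_X^q$ for all $f\in X$. Apply this to $f\circ\s$ and take the supremum over $\s$ to get
$$
 [f]_X^q\le\frac12[f]_X^q+\frac{\nu(\D)}{(1-r^2)^q}\,[f]_\cb^q.
$$
Thus $[f]_X\le C[f]_\cb$ for all $f\in X$. The dilations of any Bloch function belong to $X$, and by this inequality they are bounded there. Fatou's lemma gives $\cb\subset X$, a contradiction.

\smallskip
\underline{\it Step 2\/}: take $h_n$ satisfying \eqref{tail} for radii $r_n\to1$. We may assume that $h_n$ converges uniformly on compact sets to some $h\in X$. The functions $f_n=h_n-h$ form a null sequence with $[f_n]_X\le2$. Since $\int_{\{|w|>r_n\}}|h'|^q\,d\nu\to0$, after passing to a subsequence we find disjoint compact annuli $\Omega_n\subset\D$ with $\int_{\Omega_n}|f_n'|^q\,d\nu\ge1/4$. Put
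$$
 d\omega_n=|f_n'|^{q-p}\,\one_{\Omega_n}\,d\nu.
$$
Then $a_n(f_n)^p\ge1/4$. By H\"older's inequality, $a_n(f)^q\lesssim\int_{\Omega_n}|f'|^q\,d\nu$, and so
$$
 \sum_na_n(f)^q\lesssim[f]_X^q,\qquad f\in X.
$$
All three hypotheses of Corollary~\ref{cor-crit} hold. Therefore $(X,Y)$ is not rigid.
\end{proof}

\end{document}
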